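\documentclass[10pt]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\qq{\mathbb{Q}}
\def\mm{\mathcal{M}}
\def\oo{\mathcal{O}}
\def\xx{\mathcal{X}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\Xbar{\overline{X}}
\def\Sbar{\overline{S}}
\def\Ybar{\overline{Y}}

\newcommand{\pair}[1]{\langle#1\rangle}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sing}{\mathrm{sing}}

\numberwithin{equation}{section}

\begin{document}

\title{The N\'eron height pairing and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D. Holmes and R. de Jong proved that in a semistable degeneration of compact Riemann surfaces with parameter $t$, the N\'eron height pairing of two degree-zero divisors equals their non-archimedean pairing times $\log|t|$, plus a function that is continuous at $t=0$. We give a short proof of this theorem from Bertini's theorem and the basic properties of harmonic functions in the plane. It uses no jacobians, periods, Hodge theory or spectral estimates, and no analysis near the singular points of the special fiber. We then recover the continuous extension of the Deligne pairing and the effectivity of the height jumping divisor for $\mm_{g,n}$.
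\end{abstract}

\maketitle

\section{Introduction}

A divisor $D=\sum a_i p_i$ of degree zero on a compact connected Riemann surface has a Green's function $g_D$. This is a real harmonic function on the complement of the $p_i$ such that $g_D-a_i\log|z|$ is harmonic near $p_i$, where $z$ is a coordinate centered at $p_i$. It is unique up to a constant. If $E=\sum b_jq_j$ has degree zero and avoids the $p_i$, the number $g_D[E]=\sum b_j g_D(q_j)$ is the N\'eron height pairing of $D$ and $E$. It is bi-additive, and it is symmetric by Green's formula; see \cite{gr}.

Suppose that the surface and the two divisors vary algebraically with a parameter $t$, and degenerate at $t=0$. By work of R. Hain \cite{hainbiext}, D. Lear \cite{lear} and G. Pearlstein \cite{pearl} in Hodge theory, the pairing is then a rational multiple of $\log|t|$ plus a continuous function. For semistable families, D. Holmes and R. de Jong \cite[Theorem 2.1]{hdj} showed that this holds with the non-archimedean N\'eron pairing as coefficient. Their proof passes from the Deligne pairing to the determinant of cohomology, and from there to the Poincar\'e bundle on the N\'eron model of the jacobian. The metric on that bundle is controlled by means of theta functions and the degenerating period matrix.

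Several other approaches to such asymptotics are now available. Bases of higher dimension are treated in \cite{abbf}, \cite{bp} and \cite{bghdj} through the asymptotics of period maps. Y. Nakayama \cite{nak} obtains the formula for homologically trivial cycles of any dimension; he takes the existence of the asymptotic expansion from Hodge theory and computes its coefficient cohomologically. On the analytic side, S. Grushevsky, I. Krichever and C. Norton \cite{gkn} determine the limits of differentials with real periods by solving a jump problem in plumbing coordinates. J. Cao \cite{cao} proves a version of the theorem for smooth $(1,1)$-forms, using estimates of X. Dai and K.-I. Yoshikawa for the small eigenvalues of the Laplacian. \\

The aim of this paper is to prove the theorem of Holmes and de Jong without any of these tools. For principal divisors the formula is immediate. Modulo principal divisors, Bertini's theorem reduces it to the continuity of $g_{P-Q}[P'-Q']$, where $P,Q,P',Q'$ are disjoint sections and each of the two pairs passes through a single component of the special fiber. By the maximum principle, $g_{P-Q}$ is controlled on the entire surface by its values on two small circles around $P$ and $Q$. These circles stay away from the singular points, and they end up on the same component. A normal families argument then gives the continuity.

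The ingredients have a history. Moving divisors by rational functions is the usual way of handling N\'eron's local pairings \cite{gr}. Bounding a Green's function with two poles by the maximum principle, and passing to a limit by normal families, is a classical step in proofs of the uniformization theorem; see D. Marshall's account \cite{mar}. Bounds for such functions that are uniform in the surface also occur in work of F. Merkl \cite{merkl}. Among the papers on heights, \cite{cao} is the closest to ours. There too one reduces to degree zero on each component, extracts limits of potentials along subsequences, and uses that the limits are unique up to locally constant functions. What we add is that, for divisors in the position described above, the maximum principle replaces all the estimates needed to extract these limits.

\section{Statement of the main results} \label{section:results}

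Let $\Sbar$ be a smooth projective connected complex curve, and let $\pi\colon\Xbar\to\Sbar$ be a proper flat morphism from a smooth algebraic surface. We assume that $\pi$ is smooth with connected fibers over a dense Zariski open subset $S$, and that all fibers are reduced. In \cite{hdj} the fibers are also required to be nodal, which we will not need. Like any smooth complete algebraic surface, $\Xbar$ is projective \cite[Remark II.4.10.2]{ha}.

A prime divisor on $\Xbar$ is \emph{vertical} if it lies in a fiber, and \emph{horizontal} otherwise. Two divisors are \emph{generically disjoint} if they have no horizontal component in common. For such divisors and a point $s\in\Sbar$ we have the local intersection number $\pair{\,,}_s$, which is recalled in Section \ref{section:intersection}.

Let $D$ be a divisor of relative degree zero on $\Xbar$. There is a vertical $\qq$-divisor $\phi(D)$ such that $D+\phi(D)$ has degree zero on every component of every fiber, and it is unique up to rational multiples of fibers \cite[Theorem 9.1.23]{liu}. We take it to be supported over $\Sbar\setminus S$. The non-archimedean N\'eron pairing at $s$ of two generically disjoint divisors $D,E$ of relative degree zero is
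\[ \pair{D,E}_{\mathrm{a},s}=\pair{D+\phi(D),E+\phi(E)}_s \, . \]
Write $D_p,E_p$ for the restrictions of $D,E$ to the fiber over a general point $p$. Our main goal is the following result, which contains \cite[Theorem 2.1]{hdj}.

\begin{thm} \label{main}
Let $D,E$ be generically disjoint divisors of relative degree zero on $\Xbar$, and let $t$ be a local coordinate centered at a point $s\in\Sbar$. Then the function
\[ p\mapsto g_{D_p}[E_p]-\pair{D,E}_{\mathrm{a},s}\log|t(p)| \]
extends to a bounded continuous function on a small disc around $s$.
\end{thm}

The other two theorems of \cite{hdj} can be derived from this one. The first concerns the Deligne pairing $\pair{D,E}$, a line bundle on $\Sbar$ which has a canonical hermitian metric over $S$.

\begin{thm} \label{deligne}
Let $D,E$ be divisors of relative degree zero on $\Xbar$, and let $m,n$ be positive integers such that $A=m(D+\phi(D))$ and $B=n(E+\phi(E))$ are integral. Then the canonical metric on $\pair{D,E}^{\otimes mn}|_S$ extends to a continuous metric on $\pair{A,B}$. This is the only extension of $\pair{D,E}^{\otimes mn}|_S$ to a continuously metrized line bundle on $\Sbar$.
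\end{thm}

For the second, let $Y=\mm_{g,n}$ and $\Ybar=\overline{\mm}_{g,n}$ be the moduli stacks of smooth and of stable $n$-pointed curves of genus $g$, where $g\geq2$ and $n\geq1$. Fix integers $d_1,\ldots,d_n,k$ with $\sum d_i=(2g-2)k$. The class of $\sum d_ix_i-kK$ is a section $F_d$ of the universal jacobian over $Y$. Identify the jacobian with its dual by the canonical polarization, and let $\LL$ be the pullback of the metrized Poincar\'e bundle along $(F_d,F_d)$. By Lear's theorem \cite[Corollary 6.2]{hainnormal}, the bundle $\LL$ has a unique extension to a $\qq$-line bundle $\LL_{\Ybar}$ on $\Ybar$ on which the metric is continuous outside the singular locus of the boundary.

Let $\mu\colon\Sbar\to\Ybar$ be a morphism with $\mu(S)\subset Y$, and let $\LL_{\Sbar}$ be the continuously metrized $\qq$-line bundle extending the pullback of $\LL$ to $S$. The bundle $\mu^*\LL_{\Ybar}\otimes\LL_{\Sbar}^{-1}$ is canonically trivial over $S$. The divisor $J$ of this trivialization is Hain's \emph{height jumping divisor} \cite[Section 14]{hainnormal}.

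\begin{thm} \label{jump}
The height jumping divisor $J$ is effective.
\end{thm}

The paper is arranged as follows. Section \ref{section:green} contains all of the analysis, and Section \ref{section:intersection} contains two lemmas on divisors. Theorem \ref{main} is proved in Section \ref{section:main}. Theorems \ref{deligne} and \ref{jump} are deduced from it in Sections \ref{section:deligne} and \ref{section:jump}.

\section{Green's functions with two poles} \label{section:green}

Besides the maximum principle, we use two textbook facts \cite[Chapter 2]{abr}.
\begin{itemize}
\item[(H1)] A uniformly bounded sequence of harmonic functions on a disc has a subsequence that converges locally uniformly to a harmonic function.
\item[(H2)] An isolated singularity of a bounded harmonic function is removable. Hence a bounded harmonic function on the complement of a finite set in a compact connected Riemann surface is constant.
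\end{itemize}

Let $t\colon\xx\to\Delta$ be a holomorphic submersion from a complex manifold of dimension two onto a disc centered at $0$. We assume that the fibers $\xx_t$ with $t\neq0$ are compact and connected, and that each connected component of $\xx_0$ is the complement of a finite set in a compact Riemann surface. Every point of $\xx_0$ has a neighborhood with coordinates $(z,t)$ ranging over a product of two discs. We call this a \emph{product chart}.

A \emph{dipole} is a divisor $P-Q$, where $P,Q$ are disjoint holomorphic sections of $\xx\to\Delta$ such that $P_0$ and $Q_0$ lie on the same connected component of $\xx_0$.

\begin{prop} \label{dipole}
Let $P-Q$ and $P'-Q'$ be dipoles with disjoint supports. Then $t\mapsto g_{P_t-Q_t}[P'_t-Q'_t]$ extends from $\Delta\setminus\{0\}$ to a continuous function on $\Delta$.
\end{prop}

\begin{proof}
For $t\neq0$ let $g_t$ be a Green's function of $P_t-Q_t$. Let $C$ be the component of $\xx_0$ containing $P_0$ and $Q_0$. On $C$ we define $g_0$ to be a Green's function of $P_0-Q_0$ on the compactification of $C$, and on the other components we put $g_0=0$. We will show that $g_t(P'_t)-g_t(Q'_t)$ is continuous at $t=0$. This suffices, because the hypotheses also hold on a small disc around any other point of $\Delta$.

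After shrinking $\Delta$, choose disjoint product charts $\{|z|<2\}\times\Delta$ and $\{|w|<2\}\times\Delta$ in which $P=\{z=0\}$ and $Q=\{w=0\}$. Let $K_t\subset\xx_t$ be the union of the circles $|z|=1$ and $|w|=1$. Note that $K_0\subset C$. For all $t$, including $t=0$, normalize $g_t$ to vanish at the point $z=1$. Define a continuous function $\ell$ on $\xx\setminus(P\cup Q)$ by
\[ \ell=\log|z| \ \text{ where } |z|\leq1 \, , \qquad \ell=-\log|w| \ \text{ where } |w|\leq1 \, , \qquad \ell=0 \ \text{ elsewhere.} \]
For $t\neq0$ the function $g_t-\ell$ extends continuously to the compact connected surface $\xx_t$, and it is harmonic outside $K_t$. As $\ell$ vanishes on $K_t$, the maximum principle gives
\begin{equation} \label{max}
|g_t-\ell|\leq M_t \quad\text{on } \xx_t \, , \qquad\text{where } M_t=\max_{K_t}|g_t| \, .
\end{equation}

Let $t_\nu\to0$ be a sequence of non-zero points. Put $c_\nu=1/(1+M_{t_\nu})$ and $u_\nu=c_\nu g_{t_\nu}$. By (\ref{max}) we have
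\begin{equation} \label{scaled}
|u_\nu-c_\nu\ell|\leq1 \, , \qquad \max_{K_{t_\nu}}|u_\nu|=1-c_\nu \, .
\end{equation}
Cover $\xx_0\setminus\{P_0,Q_0\}$ by countably many product charts that are relatively compact in $\xx\setminus(P\cup Q)$. In each of them the $u_\nu$, for $\nu$ large, are uniformly bounded harmonic functions on a fixed disc. By (H1) and a diagonal argument we may pass to a subsequence along which they converge locally uniformly in every chart, and along which $c_\nu$ tends to some $c\in[0,1]$. The limits agree on overlaps. They define a harmonic function $u$ on $\xx_0\setminus\{P_0,Q_0\}$ such that $u_\nu(x_\nu)\to u(x)$ whenever $x_\nu\in\xx_{t_\nu}$ tends to $x\in\xx_0\setminus\{P_0,Q_0\}$. In particular $u$ vanishes at $z=1$, and (\ref{scaled}) yields
\begin{equation} \label{limit}
|u-c\ell|\leq1 \, , \qquad \max_{K_0}|u|=1-c \, .
\end{equation}

Since $g_0-\ell$ is bounded, the harmonic function $u-cg_0$ is bounded. By (H2) it is constant on each component of $\xx_0$. Evaluating at $z=1$ shows that $u=cg_0$ on $C$. If $c$ were zero, then $u$ would vanish on $K_0\subset C$, contradicting (\ref{limit}). So $c>0$. As $P'_0$ and $Q'_0$ lie on the same component, we conclude that
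\[ g_{t_\nu}(P'_{t_\nu})-g_{t_\nu}(Q'_{t_\nu}) \longrightarrow \frac{u(P'_0)-u(Q'_0)}{c}=g_0(P'_0)-g_0(Q'_0) \, . \]
Every sequence $t_\nu\to0$ thus has a subsequence with this limit, which proves the continuity at $0$.
\end{proof}

\section{Local intersection pairing} \label{section:intersection}

Fix $s\in\Sbar$, let $F$ be the fiber over $s$, and let $\Delta$ be a small coordinate disc around $s$, which we shrink whenever necessary. As $F$ is reduced, its singular locus $F^\sing$ is finite, and
\[ \xx=\pi^{-1}(\Delta)\setminus F^\sing \]
satisfies the assumptions of Section \ref{section:green}. The connected components of $\xx_0$ are the curves $C\setminus F^\sing$, where $C$ runs through the irreducible components of $F$.

The pairing $\pair{A,B}_s$ of generically disjoint divisors is symmetric and bi-additive. For distinct prime divisors it is the sum of their intersection multiplicities at the points of $F$. It equals $\deg\oo(A)|_B$ if $B$ is a component of $F$, and it is zero if $B$ lies in another fiber.

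Let $f$ be a non-zero rational function on $\Xbar$ such that $\divisor f$ and $B$ are generically disjoint. For general $p$, write $B_p=\sum b_jq_j$ and put $f[B](p)=\prod f(q_j)^{b_j}$.

\begin{lem} \label{norm}
The function $f[B]$ is a non-zero rational function on $\Sbar$, and we have $\ord_s f[B]=\pair{\divisor f,B}_s$.
\end{lem}

\begin{proof}
We may assume that $B$ is prime. If $B$ is vertical, then $f[B]=1$ and both sides are zero. If $B$ is horizontal, with normalization $\tilde B$, then $f[B]$ is the norm of $f|_{\tilde B}$ along the finite map $\tilde B\to\Sbar$. Both sides then equal the sum of the orders of $f|_{\tilde B}$ at the points over $s$.
\end{proof}

\begin{lem} \label{move}
Let $A$ be a divisor on $\Xbar$ of degree zero on every component of $F$, and let $\Sigma\subset F$ be finite. Then $A$ is linearly equivalent to a divisor whose support avoids $\Sigma$ and which, over a small disc around $s$, is a finite sum of dipoles.
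\end{lem}

\begin{proof}
Since $\Xbar$ is projective, $A$ is linearly equivalent to a difference $H_1-H_2$ of very ample divisors. Choose $H_1$ and then $H_2$ general in their linear systems. By Bertini's theorem they meet $F$ transversally, in two disjoint finite sets that avoid $\Sigma\cup F^\sing$. By the implicit function theorem and the properness of $\pi$, over a small disc each $H_i$ is a disjoint union of sections, one through each point of $H_i\cap F$. The hypothesis on $A$ says that each component of $F$ contains as many points of $H_1$ as of $H_2$. The sections can therefore be matched into dipoles.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{section:main}

For generically disjoint divisors $A,B$ of relative degree zero, consider the function
\[ \rho(A,B)=g_{A_t}[B_t]-\pair{A,B}_s\log|t| \]
on a small punctured disc around $s$. It is symmetric and bi-additive in $A,B$. If $A=\divisor f$, we can take $g_{A_t}=\log|f|$, and Lemma \ref{norm} gives
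\begin{equation} \label{principal}
\rho(\divisor f,B)=\log\bigl|t^{-e}f[B]\bigr| \, , \qquad e=\ord_sf[B] \, .
\end{equation}
This function extends continuously over $t=0$.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $m>0$ such that $A=m(D+\phi(D))$ and $B=m(E+\phi(E))$ are integral. Vertical divisors do not meet the fibers over a small punctured disc, so the function in the theorem is $m^{-2}\rho(A,B)$.

We apply Lemma \ref{move} twice. First write $A=\divisor f+A'$, where $A'$ is a sum of dipoles over $\Delta$ and avoids the points in which the horizontal components of $B$ meet $F$. Then write $B=\divisor h+B'$, where $B'$ is a sum of dipoles over $\Delta$ and avoids the points in which $A'$ meets $F$. Every horizontal curve meets $F$, so $A'$ is generically disjoint from both $B$ and $B'$. Hence all terms are defined in the identity
\begin{equation} \label{three}
\rho(A,B)=\rho(\divisor f,B)+\rho(\divisor h,A')+\rho(A',B') \, .
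\end{equation}
The first two terms on the right extend continuously by (\ref{principal}). The supports of $A'$ and $B'$ are disjoint over a small disc, so $\pair{A',B'}_s=0$. The last term is therefore a finite sum of N\'eron pairings of disjoint dipoles, and it extends continuously by Proposition \ref{dipole}. On a smaller disc the extension is bounded.
\end{proof}

\begin{remark}
The proof also computes the value at $s$. In (\ref{three}) the first two terms are given by (\ref{principal}). The last term tends to the sum, over the components $C$ of $F$, of the N\'eron pairings of $A'|_C$ and $B'|_C$ on the normalization of $C$.
\end{remark}

\begin{remark}
Only the fiber $F$ was required to be reduced, and this assumption can be dropped as well. In Lemma \ref{move}, choose the $H_i$ transversal to $F_{\mathrm{red}}$ at smooth points. To treat $\rho(A',B')$, make the base change $t=\tau^N$, with $N$ divisible by all multiplicities in $F$, and normalize. Near a smooth point of $F_{\mathrm{red}}$ there are coordinates $(x,y)$ with $t=y^r$, and with $H_i=\{x=0\}$ if the point lies on $H_i$. Over this chart the new surface consists of the $r$ sheets $y=\zeta\tau^{N/r}$, where $\zeta^r=1$, each with coordinates $(x,\tau)$. So the new special fiber is reduced, and $A',B'$ pull back to linear combinations of disjoint sections. These have degree zero on each component by the projection formula, and Proposition \ref{dipole} applies as before.
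\end{remark}

\section{Proof of Theorem \ref{deligne}} \label{section:deligne}

We recall the basic properties of the Deligne pairing; see \cite[Section 6]{de} and \cite[Section XIII.5]{acg}. It assigns to two line bundles $L,M$ on a family of curves a line bundle $\pair{L,M}$ on the base. It is bi-multiplicative and commutes with base change, and for divisors one writes $\pair{A,B}=\pair{\oo(A),\oo(B)}$. Non-zero rational sections $\alpha,\beta$ of $L,M$ on $\Xbar$ with generically disjoint divisors determine a rational section $\pair{\alpha,\beta}$ of $\pair{L,M}$, and
\begin{equation} \label{order}
\ord_s\pair{\alpha,\beta}=\pair{\divisor\alpha,\divisor\beta}_s \, .
\end{equation}
If $L,M$ have relative degree zero, the canonical metric over $S$ is given at a general point $p$ by
\begin{equation} \label{metric}
\log\|\pair{\alpha,\beta}\|(p)=g_{(\divisor\alpha)_p}[(\divisor\beta)_p] \, .
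\end{equation}

\begin{proof}[Proof of Theorem \ref{deligne}]
Choose such sections $\alpha,\beta$ of $\oo(A),\oo(B)$. Their divisors have degree zero on all components of all fibers, so the integer $e=\pair{\divisor\alpha,\divisor\beta}_s$ is also their non-archimedean N\'eron pairing. By (\ref{order}) the section $t^{-e}\pair{\alpha,\beta}$ generates $\pair{A,B}$ near $s$. By (\ref{metric}) and Theorem \ref{main}, the logarithm of its norm extends continuously over $s$. This proves the first assertion.

Given two continuously metrized extensions, the ratio of their local generators at $s$ is a holomorphic function on a punctured disc, bounded away from $0$ and $\infty$. It extends to a unit, so the two extensions coincide.
\end{proof}

\section{Proof of Theorem \ref{jump}} \label{section:jump}

We follow the method of test curves used in \cite[Section 8]{hdj}, but we replace the Green's function of the reduction graph by a sum of squares. For a treatment of height jumps in terms of electrical networks, see \cite{bhdj}.

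Let $\NN=\oo(\sum d_ix_i)\otimes\omega^{-k}$ on the universal curve over $\Ybar$, where $\omega$ is the relative dualizing sheaf. Over $Y$ there is a canonical isometry $\LL\cong\pair{\NN,\NN}^{-1}$. This is the classical description of the Poincar\'e bundle of a family of \emph{smooth} curves; see \cite[(2.9.3) and Corollaire 4.14.1]{mb} and \cite{de}. We can therefore write
\begin{equation} \label{learY}
\LL_{\Ybar}=\pair{\NN,\NN}^{-1}\otimes\oo\Bigl(-\sum_\delta b_\delta\,\delta\Bigr) \, , \qquad b_\delta\in\qq \, ,
\end{equation}
where $\delta$ runs through the boundary divisors of $\Ybar$. These correspond to the types of nodes. If $\delta$ is the divisor of non-separating nodes, put $w_\delta=0$. If $\delta$ is the divisor of nodes that cut off a subcurve of genus $h$ carrying the points $x_i$ with $i\in I$, put $w_\delta=|\sum_{i\in I}d_i-(2h-1)k|$. This is the absolute value of the degree of $\NN$ on either side of the node.

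\begin{proof}[Proof of Theorem \ref{jump}]
Let $\Xbar\to\Sbar$ be the minimal resolution of the stable curve given by $\mu$, and let $\oo(D)$ be the pullback of $\NN$ to $\Xbar$. Then $\mu^*\pair{\NN,\NN}=\pair{D,D}$, as one sees by using sections whose divisors avoid the nodes. Let $F$ be the fiber over a point $s$. A node $xy=t^r$ of type $\delta$ on the stable curve contributes $r$ to $\ord_s\mu^*\delta$, and it gives rise to $r$ nodes of $F$, which we also say are of type $\delta$. So $\ord_s\mu^*\delta$ is the number of nodes of $F$ of type $\delta$.

Write $\phi(D)=\sum_Ca_CC$ near $F$. For a node $e$ of $F$ with branches on the components $C$ and $C'$, possibly equal, put $v_e=|a_C-a_{C'}|$. Since $\pair{C,F}_s=0$ for all $C$, we have
\[ -\pair{\phi(D),\phi(D)}_s=\sum_e v_e^2 \, . \]
Call this number $\varepsilon_s$. The definition of $\phi(D)$ gives $\pair{D,\phi(D)}_s=\varepsilon_s$ as well. By Theorem \ref{deligne} and (\ref{order}) we obtain
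\begin{equation} \label{learS}
\LL_{\Sbar}=\pair{D+\phi(D),D+\phi(D)}^{-1}=\pair{D,D}^{-1}\otimes\oo\Bigl(-\sum_s\varepsilon_s\,s\Bigr) \, ,
\end{equation}
compatibly with the identifications over $S$. Let $\delta(e)$ be the type of $e$. Comparing (\ref{learY}) and (\ref{learS}) gives
\begin{equation} \label{ordJ}
\ord_sJ=\sum_e\bigl(v_e^2-b_{\delta(e)}\bigr) \, .
\end{equation}

Suppose that $e$ separates $F$ into subcurves $F'\supset C$ and $F''\supset C'$. Then $\pair{\phi(D),F'}_s=a_{C'}-a_C$, and hence $v_e=|\pair{D,F'}_s|=w_{\delta(e)}$.

The derivation of (\ref{ordJ}) is local at $s$. It thus applies to a curve, in an \'etale chart of $\Ybar$, that crosses $\delta$ transversally at a general point. The metric on $\LL_{\Ybar}$ is continuous there, so $\ord_sJ=0$. Moreover $F$ has a single node $e$, so $b_\delta=v_e^2$. If $e$ is separating, then $v_e=w_\delta$ by the above. If not, then $F$ is irreducible and $v_e=0=w_\delta$. Therefore $b_\delta=w_\delta^2$ for every $\delta$.

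Returning to an arbitrary $\mu$, we see that the separating nodes cancel in (\ref{ordJ}), and
\[ \ord_sJ=\sum_{e\text{ non-separating}}v_e^2\ \geq\ 0 \, . \qedhere \]
\end{proof}

\end{document}
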